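\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\Rnn{\R^{n\times n}}
\newcommand\eps{\varepsilon}
\newcommand\weakto{\rightharpoonup}
\newcommand\calC{\mathcal{C}}
\newcommand\calD{\mathcal{D}}
\newcommand\calE{\mathcal{E}}
\newcommand\calG{\mathcal{G}}
\newcommand\calT{\mathcal{T}}
\newcommand\Dl{\calD_{\mathrm{loc}}}
\newcommand\Dh{\widehat{\calD}_{\mathrm{loc}}}
\newcommand\Xpq{X_{p,q}}
\newcommand\SO{\mathrm{SO}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
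\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Data-Driven Finite Elasticity for arbitrary loads]{Data-Driven Finite Elasticity:\\ Existence for Arbitrary Loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conti, M\"uller and Ortiz proved that the Data-Driven problem of finite elasticity has a strong solution if the material data set is coercive and div-curl closed and if, moreover, the infimum of the problem is known to be zero. We replace this last hypothesis by a pointwise condition on the data: every combination of in-plane deformation and traction on one fixed plane occurs in the data set. The condition yields a solution for all loads and boundary values, it is necessary once periodic problems are admitted, and it holds automatically for continuous coercive stress-strain functions. For general coercive data sets we give an exact formula for the largest value that the infimum can take under the linear constraints. In particular, $u\mapsto\Div T(Du)$ has dense range in $W^{-1,q}$ for every continuous coercive $T$, without monotonicity, ellipticity or a potential. The proof averages Galerkin approximations over many separated meshes and realizes the average by lamination.
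\end{abstract}

\maketitle

\section{Introduction}

The Data-Driven approach to elasticity was proposed by Kirchdoerfer and Ortiz \cite{KO} and analyzed by Conti, M\"uller and Ortiz, first for small strains \cite{CMO18} and then for finite deformations \cite{CMO20}. In the latter work a material is a set $\Dl$ of pairs $(F,P)$ of deformation gradients and first Piola--Kirchhoff stresses. One minimizes
\begin{equation}\label{eqJ}
 J(F,P)=\int_\Omega\psi(F(x),P(x))\,dx
\end{equation}
among compatible and equilibrated fields in $L^p\times L^q$, where $\psi$ measures the distance from $\Dl$. A zero of $J$ is called a strong solution. The main result, \cite[Theorem~5.5]{CMO20}, provides a strong solution under three hypotheses: $\Dl$ is $(p,q)$-coercive, $\Dl$ is div-curl closed, and $\inf J=0$. The first two concern the material alone. The third asks for approximate solutions of the boundary-value problem at hand, and it is left in \cite{CMO20} to be checked problem by problem. It does not follow from the other two, see Example~\ref{exincomplete}.

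The purpose of this paper is to remove the third hypothesis. The setting is described in Section~\ref{secgeneral}. We call $\Dl$ \emph{complete in the direction} $\nu\in S^{n-1}$ if
\begin{equation}\label{eqcomplete}
\begin{gathered}
 \text{for all $F_0\in\Rnn$ and $t\in\R^n$ there is $(F,P)\in\Dl$}\\
 \text{with $F=F_0$ on $\nu^\perp$ and $P\nu=t$.}
\end{gathered}
\end{equation}
Thus a thin sheet of the material, under any in-plane deformation, can transmit any traction. Our main result, Theorem~\ref{thmmain}, states that a coercive, div-curl closed data set that satisfies moment equilibrium and is complete in a single direction admits a strong solution for every domain, every load and all boundary values. If periodic boundary conditions are admitted as well, completeness is also necessary.

Closedness is needed only to pass from approximate to exact solutions. Let $Q\psi$ be the quasiconvex envelope of $\psi$ for the constraints $\curl F=0$, $\Div P=0$. For every coercive data set, Theorem~\ref{thmvalue} shows that the supremum of $|\Omega|^{-1}\inf\int_\Omega\psi$ over all linear boundary-value problems in the sense of Definition~\ref{defaffine} equals
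\[
 \sup_{F_0,\,t}\ \inf\{Q\psi(F,P): F=F_0\text{ on }\nu^\perp,\ P\nu=t\},
\]
for any $\nu$. This characterizes the coercive data sets for which the infimum always vanishes, and it gives a sharp, load-independent bound for data sets with gaps.

The graph of a continuous coercive function $T$ is always complete. Hence the system $\Div T(Du)+f=0$ always has approximate solutions whose residual tends to zero \emph{strongly} in the negative Sobolev norm, and it has an exact solution whenever the graph is div-curl closed (Corollary~\ref{corgraph}). We also show in Proposition~\ref{propqm} that, for such $T$, closedness follows from plain quasimonotonicity. The strictness, the restriction $p\ge n$ and the bound on increments of $T$ that appear in \cite[Theorem~4.10]{CMO20} are not needed for this purpose.

The earlier results for arbitrary loads that we know of rest on a potential or on some form of monotonicity. If $T=DW$, approximate solutions are provided by Ekeland's principle \cite{Ekeland}. Exact solutions exist for maximal monotone relations \cite{Minty,CDD} and for strictly quasimonotone $T$, see Zhang \cite{Zhang} and also \cite{Landes,Hungerbuehler}. For a general $T$, the residual of a Galerkin sequence is only known to converge weakly, so that div-curl closedness cannot be applied. This difficulty has no abstract remedy: by the theorem of Lin and Sternfeld \cite{LS}, there are coercive Lipschitz maps of Hilbert space whose range is not dense. Convex integration produces exact solutions for certain non-monotone $T$, but it starts from a subsolution adapted to the boundary data, see \cite{LY} and the references there. Within the Data-Driven theory, the closest work is that of Lienstromberg, Schiffer and Schubert \cite{LSS}. In the context of viscous fluids, they identify the relaxation of functionals such as \eqref{eqJ} and prove its consistency with monotone laws. The relaxation tools in Section~\ref{secrelax} are variants of results in \cite{FM,BFL,LSS}.

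The core of the paper is Section~\ref{seccomplete}. We write a state as $[M,S]$, where $M$ collects the components that are continuous across an interface with normal $\nu$ and $S$ those that may jump. This splitting is classical in the theory of laminates \cite[Chapter~9]{Milton}. Completeness allows us to treat $S$ as a continuous function $s(M)$. We solve, by a finite-dimensional fixed point argument, a problem in which $s(M)$ is replaced by the average of its discretizations on many different meshes, and then we refine the meshes one at a time. Two facts control the error. First, an average in $S$ at fixed $M$ is realized by a laminate, and removing the layers that belong to one mesh amounts to a dilation in the direction $\nu$, which does not affect quasiconvexity. Second, a field of bounded energy can oscillate appreciably at only a small fraction of the mesh sizes.

We close with the limits of the results. For data sets that are not div-curl closed, the statements concern the linear constraints, with moment equilibrium encoded in the data as suggested in \cite{CMO20}; the approximate solutions then balance moments only asymptotically. The necessity of completeness is proved with periodic problems, and we do not know whether mixed problems suffice to force it. Finally, we keep the coercivity assumption of \cite{CMO20}, which excludes stresses that blow up as $\det F\to0$.

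\section{General formulation}\label{secgeneral}

We write $Z:=\Rnn\times\Rnn$, and $e(z):=|F|^p+|P|^q$ for $z=(F,P)\in Z$. For $U\subseteq\R^n$ bounded and open, $\Xpq(U):=L^p(U;\Rnn)\times L^q(U;\Rnn)$. The operators $\curl$ and $\Div$ act on rows, and $\omega:=(0,1)^n$. The following hypotheses hold throughout.

\begin{assumption}\label{assgeneral}
\begin{itemize}
\item[i)] $n\ge2$, $p,q\in(1,\infty)$ and $1/p+1/q=1$.
\item[ii)] $\Omega\subseteq\R^n$ is a bounded Lipschitz domain.
\item[iii)] $V:\Rnn\to[0,\infty)$ is convex, $V(0)=0$, and for some $c>0$ one has $V\ge c|\cdot|^p$ and $V^*\ge c|\cdot|^q$, where $V^*$ is the convex conjugate.
\item[iv)] $\Dl$ is a nonempty closed subset of $Z$.
\end{itemize}
\end{assumption}

We let $\calD$ be the set of fields in $\Xpq(\Omega)$ with values in $\Dl$ a.e., and
\[
 \psi(F,P):=\min\{V(F-F')+V^*(P-P'):(F',P')\in\Dl\}.
\]
By duality $V\le C|\cdot|^p$ and $V^*\le C|\cdot|^q$. Therefore $\psi(z)$ is comparable to $\min_{z'\in\Dl}e(z-z')$. The next two definitions are those of \cite{CMO20}.

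\begin{definition}[Coercivity and closedness]
A set $K\subseteq Z$ is $(p,q)$-coercive if there are $c,C>0$ with
\[
 F\cdot P\ge c\,e(F,P)-C\qquad\text{for all }(F,P)\in K.
\]
It satisfies moment equilibrium if $FP^T$ is symmetric for all $(F,P)\in K$. A sequence $(F_k,P_k)$ div-curl converges to $(F,P)$ if it converges weakly in $\Xpq(U)$, $\curl F_k\to\curl F$ in $W^{-1,p}(U)$ and $\Div P_k\to\Div P$ in $W^{-1,q}(U)$. The set $K$ is div-curl closed if it contains every constant that is the div-curl limit of $K$-valued fields on some nonempty bounded open set.
\end{definition}

\begin{definition}[Mixed problems]\label{defmixed}
Let $\Gamma_D\neq\emptyset$ and $\Gamma_N$ be disjoint, relatively open subsets of $\partial\Omega$ that cover it up to an $\mathcal H^{n-1}$-null set. Let $f\in L^q(\Omega;\R^n)$, $g_D\in W^{1/q,p}(\partial\Omega;\R^n)$ and $h_N\in W^{-1/q,q}(\partial\Omega;\R^n)$. We denote by $W^{1,p}_D$ the space of $\varphi\in W^{1,p}(\Omega;\R^n)$ that vanish on $\Gamma_D$, and set $\ell(\varphi):=\int_\Omega f\cdot\varphi\,dx+\langle h_N,\varphi\rangle$. The set $\calE_0$ consists of the pairs $(Du,P)\in\Xpq(\Omega)$ such that $u=g_D$ on $\Gamma_D$ and
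\begin{equation}\label{eqweak}
 \int_\Omega P\cdot D\varphi\,dx=\ell(\varphi)\qquad\text{for all }\varphi\in W^{1,p}_D .
\end{equation}
The set $\calE$ consists of those $(F,P)\in\calE_0$ for which $FP^T$ is symmetric a.e. The functional $J$ is given by \eqref{eqJ} on $\calE$ and is $\infty$ elsewhere. A strong solution is an element of $\calE\cap\calD$.
\end{definition}

By Green's formula, \eqref{eqweak} means that $\Div P+f=0$ in $\Omega$ and that the traction on $\Gamma_N$ is $h_N$. We shall use only the orthogonal structure of $\calE_0$, for which see also \cite{CMO18,GLS}.

\begin{definition}[Affine constraint sets]\label{defaffine}
We call $\calC\subseteq\Xpq(\Omega)$ an affine constraint set if $\calC=z_0+(\calG\times\calG^\perp)$, where $z_0\in\Xpq(\Omega)$, $\calG$ is a closed subspace of $L^p(\Omega;\Rnn)$ with
\[
 \{D\varphi:\varphi\in C_c^\infty(\Omega;\R^n)\}\subseteq\calG\subseteq\{D\varphi:\varphi\in W^{1,p}(\Omega;\R^n)\},
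\]
and $\calG^\perp$ is its annihilator in $L^q(\Omega;\Rnn)$.
\end{definition}

We call a field $(F,P)$ \emph{free} if $\curl F=0$ and $\Div P=0$. We denote by $\calT(U)$ the linear space of \emph{test fields} $(D\varphi,\Sigma)$, where $\varphi$ and $\Sigma$ are smooth and compactly supported in $U$ and $\Div\Sigma=0$. Test fields have mean zero and satisfy $\int_U D\varphi\cdot\Sigma\,dx=0$. An affine constraint set is weakly closed and invariant under addition of elements of $\calT(\Omega)$. The difference of two of its elements is free, and
\begin{equation}\label{eqorth}
 \int_\Omega(F-F')\cdot(P-P')\,dx=0\qquad\text{for all }(F,P),(F',P')\in\calC.
\end{equation}

\begin{example}\label{exconstraints}
\begin{enumerate}
\item[(i)] The set $\calE_0$ is an affine constraint set. Indeed, $\calG:=\{D\varphi:\varphi\in W^{1,p}_D\}$ is closed by Poincar\'e's inequality, and an element $z_0\in\calE_0$ is obtained by extending $g_D$ and by applying the Hahn--Banach theorem to $D\varphi\mapsto\ell(\varphi)$.
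\item[(ii)] Let $\Omega=\omega$ and $\nu\in S^{n-1}$. Let $z_0=(F_0,P_0)$ be constant, and let $\calG$ consist of the fields $D\varphi+a\otimes\nu$ with $\varphi\in W^{1,p}$ periodic and $a\in\R^n$. The periodic extension of any $z\in\calC$ is free in $\R^n$, and its mean $(\bar F,\bar P)$ satisfies $\bar F=F_0$ on $\nu^\perp$ and $\bar P\nu=P_0\nu$.
\end{enumerate}
\end{example}

\begin{definition}[Laminate coordinates, completeness]\label{defcomplete}
For $\nu\in S^{n-1}$ let $\Pi:=\nu\otimes\nu$ and $\Pi':=\Id-\Pi$. For $M,S\in\Rnn$ we set
\[
 [M,S]=[M,S]_\nu:=(M\Pi'+S\Pi,\ S\Pi'+M\Pi)\in Z.
\]
A set $K\subseteq Z$ is complete in the direction $\nu$ if for every $M\in\Rnn$ there is $S\in\Rnn$ with $[M,S]_\nu\in K$.
\end{definition}

The map $(M,S)\mapsto[M,S]$ is a linear isometry of $Z$. If $(F,P)=[M,S]$, then $M=F\Pi'+P\Pi$ and $F\cdot P=M\cdot S$. In particular, Definition~\ref{defcomplete} agrees with \eqref{eqcomplete}.

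\begin{definition}[Approaching sequences]
A sequence $z_k\in\Xpq(U)$ approaches $K\subseteq Z$ if $e(z_k)$ is equi-integrable and $\dist(z_k,K)\to0$ in measure.
\end{definition}

\begin{lemma}\label{lemapproach}
Let $z_k$ approach $K$. If $\phi:Z\to[0,\infty)$ is continuous, vanishes on $K$ and obeys $\phi\le C(1+e)$, then $\int_U\phi(z_k)\,dx\to0$.
\end{lemma}

\begin{proof}
On each ball of $Z$, the function $\phi$ is uniformly small near $K$. Since $z_k$ is bounded in $L^1$, it follows that $\phi(z_k)\to0$ in measure. We conclude by Vitali's theorem.
\end{proof}

\section{Relaxation}\label{secrelax}

\subsection{Quasiconvex envelopes}

We need the $\mathcal A$-quasiconvex envelope of \cite{FM,BFL} for $\mathcal A=(\curl,\Div)$, with two different exponents as in \cite{LSS}. We include proofs for the class of integrands used here.

\begin{definition}[Admissible integrands]
A function $h:Z\to[0,\infty)$ is admissible if for every $\eps>0$ there is $C_\eps$ such that
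\begin{equation}\label{eqadm}
 h(z+y)\le(1+\eps)h(z)+\eps+C_\eps e(y)\qquad\text{for all }z,y\in Z.
\end{equation}
Its envelope is $Qh(z):=\inf\{\int_\omega h(z+\zeta)\,dx:\zeta\in\calT(\omega)\}$.
\end{definition}

Clearly $0\le Qh\le h\le C(1+e)$, and $Qh$ is again admissible. Moreover,
\begin{equation}\label{eqcont}
 |h(z+y)-h(z)|\le\eps\big(1+h(z)+h(z+y)\big)+C_\eps e(y).
\end{equation}
Hence $h$ is continuous, and $z\mapsto\int_Uh(z)\,dx$ is uniformly continuous on bounded subsets of $\Xpq(U)$. Convexity and growth of $V$ give
\[
 |V(\xi+\eta)-V(\xi)|\le C(|\xi|+|\eta|)^{p-1}|\eta|\le\eps V(\xi)+C_\eps|\eta|^p,
\]
and similarly for $V^*$. Therefore $\psi$ is admissible. So is $\dist(\cdot,K)+\lambda e$, for any nonempty $K$ and any $\lambda>0$.

\begin{lemma}\label{lemrelax}
Let $h$ be admissible, $U$ bounded and open, $z\in\Xpq(U)$.
\begin{enumerate}
\item[(i)] $\inf_{\zeta\in\calT(U)}\int_Uh(z+\zeta)\,dx\le\int_UQh(z)\,dx$.
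\item[(ii)] If $y_k\weakto0$ in $\Xpq(U)$ and each $y_k$ is free, then
\[
 \int_UQh(z)\,dx\le\liminf_{k\to\infty}\int_UQh(z+y_k)\,dx.
\]
\item[(iii)] For all $\nu$ and $M$, the function $S\mapsto Qh[M,S]_\nu$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta>0$ choose a field $\bar z$ that is constant on each of finitely many disjoint coordinate cubes in $U$ and vanishes on the remainder $U'$, with $|U'|+\int_Ue(z-\bar z)\,dx\le\delta$.

(i) Placing a rescaled, almost optimal test field in each cube, we find $\zeta\in\calT(U)$ with
\[
 \int_Uh(\bar z+\zeta)\,dx\le\int_UQh(\bar z)\,dx+\delta(1+h(0)).
\]
Using \eqref{eqadm} for $h$ and for $Qh$ we obtain
\[
 \int_Uh(z+\zeta)\,dx\le(1+\eps)^2\int_UQh(z)\,dx+\eps(2+\eps)|U|+C'_\eps\delta.
\]
We let $\delta\to0$ and then $\eps\to0$.

(ii) By \eqref{eqcont}, replacing $z$ by $\bar z$ changes the integrals by an amount that tends to zero with $\delta$, uniformly in $k$. Since $Qh\ge0$, it suffices to treat a constant $z$ on a cube $U$. Passing to a subsequence, we assume that the lower limit is a limit and that $e(y_k)\,dx$ converges weakly-$*$ to a finite measure $\mu$ on $U$. Let $\omega'\Subset U$ be a concentric cube with $\mu(\partial\omega')=0$. For $\zeta\in\calT(\omega')$, part (i) gives
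\[
 \int_{\omega'}Qh(z+\zeta)\,dx\ge\inf_{\zeta'\in\calT(\omega')}\int_{\omega'}h(z+\zeta+\zeta')\,dx=|\omega'|\,Qh(z).
\]
Let $\chi\in C_c^\infty(\omega';[0,1])$, and let $A$ be the closure of $\omega'\cap\{\chi\ne1\}$. By Lemma~\ref{lemcutoff}, $\chi y_k$ differs from a test field by a term that converges strongly to zero. Therefore
\begin{align*}
 |\omega'|\,Qh(z)&\le\liminf_{k\to\infty}\int_{\omega'}Qh(z+\chi y_k)\,dx\\
 &\le\lim_{k\to\infty}\int_UQh(z+y_k)\,dx+C(|A|+\mu(A)).
\end{align*}
We let $A$ shrink to $\partial\omega'$ and then $\omega'$ increase to $U$.

(iii) The state $[0,S]=(S\nu\otimes\nu,S\Pi')$ multiplied by any bounded function of $x\cdot\nu$ is free. The claim follows by applying (ii) to fine laminates of $[M,S_1]$ and $[M,S_2]$ with normal $\nu$.
\end{proof}

The next observation is essential in Section~\ref{seccomplete}. Lower semicontinuity survives if the differential constraint is satisfied only after the component $S$ has been rescaled.

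\begin{lemma}\label{lemdilation}
Let $h$ be admissible and $\theta>0$. Assume that $[M_k,S_k]\weakto[M,S]$ in $\Xpq(\Omega)$ and that $[M_k-M,\theta(S_k-S)]$ is free for all $k$. Then
\[
 \int_\Omega Qh[M,S]\,dx\le\liminf_{k\to\infty}\int_\Omega Qh[M_k,S_k]\,dx.
\]
\end{lemma}

\begin{proof}
Let $(G_k,\Sigma_k):=[M_k-M,\theta(S_k-S)]$ and $A:=\Pi'+\theta^{-1}\Pi$. Then
\[
 [M_k-M,S_k-S]=(G_kA,\ \theta^{-1}\Sigma_kA^{-1}).
\]
By the chain rule, $x\mapsto G_k(Ax)A$ is curl-free and $x\mapsto\Sigma_k(Ax)A^{-1}$ is divergence-free in $A^{-1}\Omega$. We apply Lemma~\ref{lemrelax}(ii) on $A^{-1}\Omega$ to the fields $x\mapsto[M_k,S_k](Ax)$ and change variables back.
\end{proof}

\subsection{The hull of a material data set}

\begin{definition}[Hull]
We set $\Dh:=\{z\in Z:Q\psi(z)=0\}\supseteq\Dl$.
\end{definition}

\begin{lemma}\label{lemhull}
Let $\Dl$ be $(p,q)$-coercive.
\begin{enumerate}
\item[(i)] Every sublevel set $\{Q\psi\le\rho\}$ is $(p,q)$-coercive.
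\item[(ii)] If $z\in\Dh$, there are $\zeta_k\in\calT(\omega)$ such that $\zeta_k\weakto0$ and $z+\zeta_k$ approaches $\Dl$.
\item[(iii)] $\Dl$ is div-curl closed if and only if $\Dh=\Dl$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $z=(F,P)=z'+y$ with $z'=(F',P')\in\Dl$ and $e(y)\le C\psi(z)$. Young's inequality gives $F\cdot P\ge F'\cdot P'-\delta e(z')-C_\delta e(y)$. For small $\delta$, coercivity yields $c\,e(z)\le F\cdot P+C+C\psi(z)$. We apply this at $z+\zeta(x)$, with $\zeta\in\calT(\omega)$, and integrate. By Jensen's inequality,
\begin{equation}\label{eqhullcoercive}
 c\,e(z)\le c\int_\omega e(z+\zeta)\,dx\le F\cdot P+C+C\int_\omega\psi(z+\zeta)\,dx .
\end{equation}
Taking the infimum over $\zeta$ proves (i).

(ii) Choose $\zeta_k\in\calT(\omega)$ with $\int_\omega\psi(z+\zeta_k)\,dx\to0$. By \eqref{eqhullcoercive} the sequence is bounded. Extending $\zeta_k$ periodically and replacing it by $\zeta_k(l_k\,\cdot)$, with sufficiently large integers $l_k$, we may assume $\zeta_k\weakto0$. Now Lemma~\ref{lemdecomposition} applies.

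(iii) Let $\Dl$ be div-curl closed and $z\in\Dh$. By (ii) and Lemma~\ref{lemapproach}, $\int_\omega\psi(z+\zeta_k)\,dx\to0$. A measurable choice of minimizers in the definition of $\psi$ gives $\Dl$-valued fields $z_k'$ with $z_k'-(z+\zeta_k)\to0$ strongly. They div-curl converge to $z$, so that $z\in\Dl$.

Conversely, let $\Dh=\Dl$ and let $\Dl$-valued fields div-curl converge to a constant $z$. We restrict them to a cube, which after rescaling is $\omega$. Lemmas~\ref{lemdecomposition} and~\ref{lemapproach} give $Q\psi(z)=0$, that is, $z\in\Dl$.
\end{proof}

\subsection{Quasimonotonicity without strictness}

We call $T:\Rnn\to\Rnn$ $(p,q)$-coercive if its graph is. In that case $|T(F)|^q\le C(1+|F|^p)$, by Young's inequality. We call a continuous $T$ \emph{quasimonotone} if
\[
 \int_\omega T(A+D\varphi)\cdot D\varphi\,dx\ge0\qquad\text{for all }A\in\Rnn,\ \varphi\in C_c^\infty(\omega;\R^n).
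\]
The following proof is a version of Minty's argument \cite{Minty} that uses only rank-one directions.

\begin{proposition}\label{propqm}
If $T$ is continuous, $(p,q)$-coercive and quasimonotone, then its graph is div-curl closed.
\end{proposition}

\begin{proof}
Let $\Dl$ be the graph of $T$ and let $(F,P)\in\Dh$. By Lemmas~\ref{lemhull}(ii) and~\ref{lemapproach}, there is a bounded sequence $(D\varphi_k,\Sigma_k)\in\calT(\omega)$ with $T(F+D\varphi_k)-P-\Sigma_k\to0$ in $L^q$. Fix a rank-one matrix $H$ and $t>0$, and set $A:=F+tH$ and $w(\xi):=T(\xi)\cdot(\xi-A)$. The function $w$ is continuous and, by coercivity, bounded below. Hence
\[
 w^{qc}(\xi):=\inf_{\varphi\in C_c^\infty(\omega;\R^n)}\int_\omega w(\xi+D\varphi)\,dx
\]
is rank-one convex \cite[Theorems~5.3 and~6.9]{Dacorogna}. Quasimonotonicity gives $w^{qc}(A)\ge0$. Furthermore,
\[
 w^{qc}(F)\le\lim_{k\to\infty}\int_\omega(P+\Sigma_k)\cdot(F-A+D\varphi_k)\,dx=-tP\cdot H.
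\]
Therefore
\[
 0\le2w^{qc}(A)\le w^{qc}(F)+w(F+2tH)\le t\,\big(T(F+2tH)-P\big)\cdot H.
\]
We divide by $t$ and let $t\to0$. Since $H$ may be replaced by $-H$ and rank-one matrices span $\Rnn$, we obtain $P=T(F)$. The assertion follows from Lemma~\ref{lemhull}(iii).
\end{proof}

\section{Complete material data sets}\label{seccomplete}

The aim of this section is the following result.

\begin{proposition}\label{propkey}
Let $K\subseteq Z$ be $(p,q)$-coercive and complete in some direction $\nu$. Then every affine constraint set $\calC$ contains a sequence that approaches $K$.
\end{proposition}

We first record the basic class of sets to which it applies.

\begin{example}\label{exgraph}
The graph of a continuous, $(p,q)$-coercive function $T$ is complete in every direction.
\end{example}

\begin{proof}
Fix $F_0$ and $\nu$. For $a\in\R^n$ write $F_a:=F_0+a\otimes\nu$. Then
\[
 a\cdot T(F_a)\nu=T(F_a)\cdot F_a-T(F_a)\cdot F_0\ge c|F_a|^p-C(F_0).
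\]
By Brouwer's theorem, the continuous map $a\mapsto T(F_a)\nu$ is onto $\R^n$.
\end{proof}

For the rest of the section we fix $K$, $\nu$ and $\calC=z_0+(\calG\times\calG^\perp)$. The constants $c$, $C$, $C_1$, $C_2$ depend only on these data and on $n$, $p$, $\Omega$. In particular, they do not depend on the parameters $\lambda$, $N$, $k_i$ introduced below. We define
\begin{gather*}
 \Phi(M):=\tfrac1p|M\Pi'|^p+\tfrac1q|M\nu|^q,\qquad \Phi^*(S):=\tfrac1q|S\Pi'|^q+\tfrac1p|S\nu|^p,\\
 \Theta(M):=\sqrt{1+|M|^2}.
\end{gather*}
The functions $\Phi$ and $\Theta$ are strictly convex and $C^1$. The sum $\Phi(M)+\Phi^*(S)$ is comparable to $e[M,S]$, and
\[
 M\cdot D\Phi(M)\ge\Phi(M),\qquad\Phi^*(D\Phi(M))\le C\Phi(M).
\]
Young's inequality reads $|M\cdot S|\le\delta\Phi(M)+C_\delta\Phi^*(S)$, and also holds with $\delta$ and $C_\delta$ exchanged. We let $Y$ be the reflexive space of fields $M$ with $\int_\Omega\Phi(M)\,dx<\infty$. Its dual $Y^*$ consists of the fields $S$ with $\int_\Omega\Phi^*(S)\,dx<\infty$.

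Let $E_k$ replace a function by its averages on the cells obtained by intersecting $\Omega$ with the dyadic cubes of side $2^{-k}$. The operators $E_k$ have finite rank, are symmetric, and converge strongly to the identity on $Y$ and on $Y^*$. By Jensen's inequality, $\int_\Omega\Phi(E_kM)\,dx\le\int_\Omega\Phi(M)\,dx$.

\subsection{A continuous approximate selection}

For $\lambda\in(0,1)$ we set
\[
 h:=\dist(\cdot,K)+\lambda e,\qquad g:=Qh .
\]
By Jensen's inequality, $g\ge\lambda e$. The function $s$ in the next lemma is an approximate selection in the spirit of Cellina \cite{Cellina}.

\begin{lemma}\label{lemselection}
For every $\lambda\in(0,1)$ there are a continuous function $s:\Rnn\to\Rnn$ and a number $L=L(\lambda)\ge0$ such that
\begin{equation}\label{eqs}
 M\cdot s(M)\ge c\,\Phi(M)-C,\qquad\Phi^*(s(M))\le C(1+\Phi(M))
\end{equation}
for all $M\in\Rnn$, and such that, for all $M\in Y$ and all $k$,
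\begin{equation}\label{eqonemesh}
 \int_\Omega g[M,s(E_kM)]\,dx\le\int_\Omega\Big(C_1\lambda\big(1+\Phi(M)\big)+L\big(\Theta(M)-\Theta(E_kM)\big)\Big)dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\phi_\alpha)$ be a locally finite continuous partition of unity on $\Rnn$ with $\supp\phi_\alpha\subseteq B_\lambda(M_\alpha)$. By completeness there are $S_\alpha$ with $[M_\alpha,S_\alpha]\in K$. We define $s:=\sum_\alpha\phi_\alpha S_\alpha$. Coercivity gives
\[
 M_\alpha\cdot S_\alpha\ge c\big(\Phi(M_\alpha)+\Phi^*(S_\alpha)\big)-C,
\]
and hence $\Phi^*(S_\alpha)\le C(1+\Phi(M_\alpha))$. If $\phi_\alpha(M)\neq0$, then $|M-M_\alpha|\le1$, so that $1+\Phi(M)$ and $1+\Phi(M_\alpha)$ are comparable. In that case
\[
 \Phi^*(S_\alpha)\le C(1+\Phi(M)),\qquad M\cdot S_\alpha\ge M_\alpha\cdot S_\alpha-|S_\alpha|\ge c\,\Phi(M)-C.
\]
Taking convex combinations proves \eqref{eqs}.

By Lemma~\ref{lemrelax}(iii) and $g\le h$ we have, for all $M,M'\in\Rnn$,
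\begin{equation}\label{eqpointwise}
\begin{split}
 g[M,s(M')]&\le\sum_\alpha\phi_\alpha(M')\big(|M-M_\alpha|+\lambda e[M,S_\alpha]\big)\\
 &\le|M-M'|+C\lambda\big(1+\Phi(M)+\Phi(M')\big).
\end{split}
\end{equation}
The function $B(M,M'):=\Theta(M)-\Theta(M')-D\Theta(M')\cdot(M-M')$ is continuous, nonnegative, and positive for $M\ne M'$. Since $\Phi$ is superlinear, the set of pairs with $|M-M'|\ge\lambda(1+\Phi(M)+\Phi(M'))$ is compact. It does not meet the diagonal. Hence there is $L$ such that
\begin{equation}\label{eqbregman}
 |M-M'|\le\lambda\big(1+\Phi(M)+\Phi(M')\big)+L\,B(M,M')
\end{equation}
for all $M,M'$. We combine \eqref{eqpointwise} and \eqref{eqbregman} with $M'=E_kM$ and integrate. The term $D\Theta(E_kM)\cdot(M-E_kM)$ has integral zero on each cell, and \eqref{eqonemesh} follows.
\end{proof}

\subsection{Averaging over several meshes}

\begin{lemma}\label{lemgalerkin}
Let $s$ be continuous and satisfy \eqref{eqs}. For every $N\ge2$ there is $k_0$ with the following property. For all $k_1,\dots,k_{N-1}\ge k_0$ there is $M\in Y$ such that
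\begin{equation}\label{eqgalerkin}
 \Big[M,\ \frac1N\sum_{i=1}^{N-1}s(E_{k_i}M)+\frac1ND\Phi(M)\Big]\in\calC
\end{equation}
and
\begin{equation}\label{eqapriori}
 \int_\Omega\Big(\Phi(M)+\sum_{i=1}^{N-1}\Phi(E_{k_i}M)\Big)dx\le CN.
\end{equation}
\end{lemma}

\begin{proof}
Write $z_0=(F_0,P_0)=[M_0,S_0]$. Let $W$ be the finite-dimensional space of matrix fields that are constant on the cells of the finest of the meshes.

\emph{Step 1: a monotone problem.} For $\sigma\in W$ consider the integrand
\[
 w(x,F):=\frac1{Np}|F\Pi'|^p+\sigma(x)\Pi'\cdot F+\frac{N^{p-1}}p|F\nu-\sigma(x)\nu|^p.
\]
The strictly convex, coercive functional $\int_\Omega(w(x,F)-P_0\cdot F)\,dx$ has a unique minimizer $F$ in $F_0+\calG$, and $P:=D_Fw(x,F)$ lies in $P_0+\calG^\perp$. The relation between $F$ and $P$ is equivalent to
\[
 P\Pi'=\tfrac1N|F\Pi'|^{p-2}F\Pi'+\sigma\Pi',\qquad F\nu=\tfrac1N|P\nu|^{q-2}P\nu+\sigma\nu.
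\]
Thus $M_\sigma:=F\Pi'+P\Pi$ satisfies
\[
 [M_\sigma,\ \sigma+\tfrac1ND\Phi(M_\sigma)]\in\calC.
\]
Comparison with $F_0$ shows that $M_\sigma$ stays bounded in $Y$ when $\sigma$ stays bounded. If $\sigma'\to\sigma$, then \eqref{eqorth} gives
\begin{align*}
 \int_\Omega\big(D\Phi(M_{\sigma'})-D\Phi(M_\sigma)\big)&\cdot(M_{\sigma'}-M_\sigma)\,dx\\
 &=-N\int_\Omega(\sigma'-\sigma)\cdot(M_{\sigma'}-M_\sigma)\,dx\to0.
\end{align*}
Since $D\Phi$ is continuous and strictly monotone, $M_{\sigma'}\to M_\sigma$ in measure, and hence in $L^1$. Consequently
\[
 \Psi:W\to W,\qquad\Psi(\sigma):=\frac1N\sum_{i=1}^{N-1}s(E_{k_i}M_\sigma),
\]
is continuous.

\emph{Step 2: existence.} Assume that $\sigma=t\Psi(\sigma)$ for some $t\in[0,1]$. Set $M:=M_\sigma$, $M_i:=E_{k_i}M$, $S:=\sigma+\frac1ND\Phi(M)$ and
\[
 a:=\frac1N\int_\Omega\Big(\Phi(M)+t\sum_{i=1}^{N-1}\Phi(M_i)\Big)dx.
\]
We have $\int_\Omega M\cdot s(M_i)\,dx=\int_\Omega M_i\cdot s(M_i)\,dx$. By \eqref{eqs} and the convexity of $\Phi^*$,
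\[
 \int_\Omega M\cdot S\,dx\ge c\,a-C,\qquad\int_\Omega\Phi^*(S)\,dx\le C(1+a).
\]
By \eqref{eqorth}, $\int_\Omega M\cdot S\,dx=\int_\Omega(M_0\cdot S+M\cdot S_0-M_0\cdot S_0)\,dx$. We absorb the term $M_0\cdot S$ by Young's inequality and obtain
\begin{equation}\label{eqa}
 a\le C+C\Big|\int_\Omega M\cdot S_0\,dx\Big|.
\end{equation}
As $\int_\Omega\Phi(M)\,dx\le Na$, another use of Young's inequality gives $\|M\|_Y\le C(N)$, with $C(N)$ independent of $t$ and of the $k_i$. Hence all such $\sigma$ lie in a bounded subset of $W$. By Schaefer's fixed point theorem \cite[Theorem~11.3]{GT}, $\Psi$ has a fixed point. This is \eqref{eqgalerkin}.

\emph{Step 3: the uniform bound.} Let now $t=1$ and $\bar M:=\frac1N(M+\sum_iM_i)$, so that $\int_\Omega\Phi(\bar M)\,dx\le a$. Since $E_k$ is symmetric,
\[
 \int_\Omega M\cdot S_0\,dx=\int_\Omega\bar M\cdot S_0\,dx+\frac1N\sum_{i=1}^{N-1}\int_\Omega M\cdot(S_0-E_{k_i}S_0)\,dx.
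\]
We choose $k_0$ so that $C(N)\|S_0-E_kS_0\|_{Y^*}\le1$ for all $k\ge k_0$. Then the right-hand side is at most $\delta a+C_\delta+1$ in absolute value. For small $\delta$, \eqref{eqa} gives $a\le C$, which is \eqref{eqapriori}.
\end{proof}

\subsection{Removing the meshes one at a time}

\begin{proof}[Proof of Proposition~\ref{propkey}]
Fix $\lambda\in(0,1)$ and $N\ge2$. Let $s$, $L$ and $k_0$ be as in Lemmas~\ref{lemselection} and~\ref{lemgalerkin}, and set $\kappa:=C_1\lambda$. We prove the following claim by downward induction on $j\in\{0,\dots,N-1\}$. For all $k_1,\dots,k_j\ge k_0$ there are $M\in Y$ and $R\in Y^*$ such that
\begin{equation}\label{eqstate}
 \Big[M,\ \frac1N\sum_{i=1}^js(E_{k_i}M)+\frac{N-j}NR\Big]\in\calC
\end{equation}
and
\begin{equation}\label{eqinvariant}
 \int_\Omega\Big((N-j)\,g[M,R]+L\Theta(M)+\kappa\Big(j+\Phi(M)+\sum_{i=1}^j\Phi(E_{k_i}M)\Big)\Big)dx\le\Gamma.
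\end{equation}
Here $\Gamma:=C_2\lambda N+C(\lambda)$, where $C(\lambda)$ depends neither on $N$ nor on the $k_i$.

\emph{Step 1: the case $j=N-1$.} We take $M$ from Lemma~\ref{lemgalerkin} and $R:=D\Phi(M)$. The functions $\dist(\cdot,K)$ and $\Theta$ grow linearly, whereas $e$ and $\Phi$ are superlinear. Since $L$ depends only on $\lambda$, this gives the pointwise bound
\[
 g[M,R]+L\Theta(M)\le h[M,D\Phi(M)]+L\Theta(M)\le C\lambda\Phi(M)+C'(\lambda).
\]
Together with \eqref{eqapriori} it yields \eqref{eqinvariant}, and it fixes $C_2$ and $C(\lambda)$.

\emph{Step 2: from $j$ to $j-1$.} Fix $k_1,\dots,k_{j-1}\ge k_0$. For $k\ge k_0$, let $(M^k,R^k)$ satisfy \eqref{eqstate} and \eqref{eqinvariant} with $k_j=k$. We set $\theta:=(N-j+1)/N$ and
\[
 \hat R^k:=\frac{s(E_kM^k)+(N-j)R^k}{N-j+1},\qquad\sigma^k:=\frac1N\sum_{i=1}^{j-1}s(E_{k_i}M^k),
\]
so that $[M^k,\sigma^k+\theta\hat R^k]\in\calC$. By Lemma~\ref{lemrelax}(iii),
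\[
 (N-j+1)\,g[M^k,\hat R^k]\le g[M^k,s(E_kM^k)]+(N-j)\,g[M^k,R^k].
\]
We integrate and use \eqref{eqonemesh} and \eqref{eqinvariant}. The terms $L\Theta(M^k)$ and $\kappa(1+\Phi(M^k))$ cancel, and we obtain
\begin{equation}\label{eqstep}
\begin{split}
 \int_\Omega\Big((N-j&+1)\,g[M^k,\hat R^k]+L\Theta(E_kM^k)\\
 &+\kappa\Big(j-1+\Phi(E_kM^k)+\sum_{i=1}^{j-1}\Phi(E_{k_i}M^k)\Big)\Big)dx\le\Gamma.
\end{split}
\end{equation}
Since $g\ge\lambda e$, the fields $M^k$ and $\hat R^k$ are bounded. Along a subsequence, $M^k\weakto M$ in $Y$ and $\hat R^k\weakto R$ in $Y^*$. For $i<j$ the operator $E_{k_i}$ is fixed and has finite rank, so $E_{k_i}M^k\to E_{k_i}M$ uniformly. Hence $\sigma^k\to\sigma:=\frac1N\sum_{i<j}s(E_{k_i}M)$ uniformly. As $\calC$ is weakly closed, $[M,\sigma+\theta R]\in\calC$. This is \eqref{eqstate} for $j-1$.

It remains to pass to the limit in \eqref{eqstep}. For $S\in Y^*$,
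\[
 \int_\Omega E_kM^k\cdot S\,dx=\int_\Omega M^k\cdot E_kS\,dx\to\int_\Omega M\cdot S\,dx.
\]
Thus $E_kM^k\weakto M$, and the convex terms $\Theta(E_kM^k)$ and $\Phi(E_kM^k)$ are lower semicontinuous. For the first term, let $\tilde R^k:=\hat R^k+\theta^{-1}(\sigma^k-\sigma)$. The field $[M^k-M,\theta(\tilde R^k-R)]$ is the difference of two elements of $\calC$, hence it is free. Lemma~\ref{lemdilation} and \eqref{eqcont} give
\[
 \int_\Omega g[M,R]\,dx\le\liminf_{k\to\infty}\int_\Omega g[M^k,\tilde R^k]\,dx=\liminf_{k\to\infty}\int_\Omega g[M^k,\hat R^k]\,dx.
\]
Therefore \eqref{eqinvariant} holds for $j-1$, with the same $\Gamma$. The claim is proved.

\emph{Step 3: conclusion.} We choose $N\ge C(\lambda)/\lambda$. For $j=0$ the claim provides $[M,R]\in\calC$ with $\int_\Omega g[M,R]\,dx\le(C_2+1)\lambda$. By Lemma~\ref{lemrelax}(i) there is $z^\lambda\in\calC$ such that
\[
 \int_\Omega\big(\dist(z^\lambda,K)+\lambda e(z^\lambda)\big)\,dx\le(C_2+2)\lambda.
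\]
As $\lambda\to0$, the fields $z^\lambda$ remain bounded in $\Xpq(\Omega)$ and $\dist(z^\lambda,K)\to0$ in $L^1$. A subsequence converges weakly to some $z\in\calC$. It div-curl converges, because $z^\lambda-z$ is free. Lemma~\ref{lemdecomposition} yields $\zeta_k\in\calT(\Omega)$ such that $z+\zeta_k\in\calC$ approaches $K$.
\end{proof}

\section{Existence of minimizers}\label{secexistence}

We first determine the size of the infimum. No closedness is assumed here.

\begin{theorem}[Value of the infimum]\label{thmvalue}
Let $\Dl$ be $(p,q)$-coercive. Then, for every $\nu\in S^{n-1}$,
\begin{equation}\label{eqvalue}
 \sup_{\Omega,\,\calC}\ \inf_{z\in\calC}\frac1{|\Omega|}\int_\Omega\psi(z)\,dx=\sup_{M}\inf_{S}Q\psi[M,S]_\nu\le\sup_M\inf_S\psi[M,S]_\nu,
\end{equation}
where the first supremum runs over all bounded Lipschitz domains and all affine constraint sets. In particular, the infimum is zero for every $\calC$ if and only if $\Dh$ is complete in one direction, or equivalently in all directions. This is the case if $\Dl$ is complete in some direction.
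\end{theorem}

\begin{proof}
The inequality follows from $Q\psi\le\psi$. Let $\rho_0\in[0,\infty]$ be the middle term of \eqref{eqvalue}. If $\rho_0<\rho<\infty$, the set $K:=\{Q\psi\le\rho\}$ is complete in the direction $\nu$, and it is coercive by Lemma~\ref{lemhull}(i). By Proposition~\ref{propkey}, any $\calC$ contains a sequence $z_k$ that approaches $K$. Lemma~\ref{lemapproach}, applied to $\max\{Q\psi-\rho,0\}$, and Lemma~\ref{lemrelax}(i) give
\[
 \inf_{z\in\calC}\int_\Omega\psi(z)\,dx\le\limsup_{k\to\infty}\int_\Omega Q\psi(z_k)\,dx\le\rho|\Omega|.
\]

For the opposite inequality, fix $M$ and let $\calC$ be as in Example~\ref{exconstraints}(ii), with $z_0=[M,0]_\nu$. Let $z\in\calC$, extended periodically. Its mean has the form $[M,S]_\nu$, and the free fields $z(k\,\cdot)$ converge weakly to this mean. By Lemma~\ref{lemrelax}(ii),
\[
 Q\psi[M,S]_\nu\le\int_\omega Q\psi(z)\,dx\le\int_\omega\psi(z)\,dx.
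\]
This proves the identity in \eqref{eqvalue}.

Finally, by Lemma~\ref{lemhull}(i) the set $\{S:Q\psi[M,S]_\nu\le1\}$ is compact for each $M$. Hence $\rho_0=0$ if and only if $\Dh$ is complete in the direction $\nu$. The left-hand side of \eqref{eqvalue} does not depend on $\nu$.
\end{proof}

For instance, suppose that the $M$-components of a coercive cloud of data points are $\delta$-dense in $\Rnn$. Then $\inf_{\calE_0}\int_\Omega\psi\,dx\le C|\Omega|(\delta^p+\delta^q)$ for all loads, however the $S$-components are scattered. We now come to the main result.

\begin{theorem}[Existence]\label{thmmain}
Let $\Dl$ be $(p,q)$-coercive and div-curl closed. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Dl$ is complete in some direction.
\item[(ii)] $\Dl$ is complete in every direction.
\item[(iii)] For every $\Omega$, every affine constraint set meets $\calD$.
\end{enumerate}
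If these conditions hold and $\Dl$ satisfies moment equilibrium, then for all $\Omega$, $\Gamma_D$, $\Gamma_N$, $f$, $g_D$, $h_N$ as in Definition~\ref{defmixed} one has $\min J=0$, and there is a strong solution.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iii). By Proposition~\ref{propkey} there is a sequence $z_k\in\calC$ that approaches $\Dl$. It is bounded, so we may assume $z_k\weakto z\in\calC$. The fields $z_k-z$ are free. By Lemmas~\ref{lemrelax}(ii) and~\ref{lemapproach},
\[
 \int_\Omega Q\psi(z)\,dx\le\liminf_{k\to\infty}\int_\Omega\psi(z_k)\,dx=0.
\]
Thus $z$ takes values in $\Dh$, which equals $\Dl$ by Lemma~\ref{lemhull}(iii).

(iii) $\Rightarrow$ (ii). Given $\nu$ and $M$, let $\calC$ be as in Example~\ref{exconstraints}(ii), with $z_0=[M,0]_\nu$, and let $z\in\calC\cap\calD$. The fields $z(k\,\cdot)$ take values in $\Dl$ and div-curl converge to the mean $[M,S]_\nu$ of $z$. Hence $[M,S]_\nu\in\Dl$.

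The implication (ii) $\Rightarrow$ (i) is trivial. For the last assertion we apply (iii) to $\calC=\calE_0$. If $\Dl$ satisfies moment equilibrium, every $z\in\calE_0\cap\calD$ belongs to $\calE$, and $J(z)=0$.
\end{proof}

\begin{remark}
If $\Dl$ does not satisfy moment equilibrium, only its subset of states with symmetric $FP^T$ can occur in a strong solution. That subset is again coercive and, by the div-curl lemma \cite{Murat}, div-curl closed. If it is nonempty, Theorem~\ref{thmmain} can be applied to it.
\end{remark}

For stress-strain functions, no hypothesis needs to take the place of $\inf J=0$.

\begin{corollary}[Stress-strain functions]\label{corgraph}
Let $T:\Rnn\to\Rnn$ be continuous and $(p,q)$-coercive, and consider any mixed problem as in Definition~\ref{defmixed}.
\begin{enumerate}
\item[(i)] There is a bounded sequence $u_k\in W^{1,p}(\Omega;\R^n)$, with $u_k=g_D$ on $\Gamma_D$, such that
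\[
 \sup\Big\{\int_\Omega T(Du_k)\cdot D\varphi\,dx-\ell(\varphi):\varphi\in W^{1,p}_D,\ \|D\varphi\|_{L^p}\le1\Big\}\to0.
\]
In particular, $u\mapsto\Div T(Du)$ maps $W_0^{1,p}(\Omega;\R^n)$ onto a dense subset of $W^{-1,q}(\Omega;\R^n)$.
\item[(ii)] If the graph of $T$ is div-curl closed, and in particular if $T$ is quasimonotone, there is $u$ with $(Du,T(Du))\in\calE_0$. If moreover $T(F)F^T$ is symmetric for all $F$, this pair is a strong solution.
\end{enumerate}
\end{corollary}

\begin{proof}
By Example~\ref{exgraph} and Proposition~\ref{propkey}, some sequence $(Du_k,P_k)\in\calE_0$ approaches the graph of $T$. Lemma~\ref{lemapproach}, applied to $|P-T(F)|^q$, gives $P_k-T(Du_k)\to0$ in $L^q$. With \eqref{eqweak} this proves the first claim of (i). The second follows by taking $\Gamma_D=\partial\Omega$ and $g_D=0$, since $L^q$ is dense in $W^{-1,q}$. Part (ii) follows from Theorem~\ref{thmmain} and Proposition~\ref{propqm}.
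\end{proof}

We conclude with two examples. Both are invariant under $(F,P)\mapsto(RF,RP)$ for $R\in\SO(n)$, and both satisfy moment equilibrium. The first shows that the explicit bound in \eqref{eqvalue} is sharp, already for mixed problems.

\begin{example}\label{exsharp}
Let $p=q=2$, $V=\frac12|\cdot|^2$, $r>0$ and $\Dl:=\{(A,A):|A|\ge r\}$. Then all three terms in \eqref{eqvalue} equal $r^2/2$, and the first supremum is attained by any mixed problem with zero data.
\end{example}

\begin{proof}
Since $[A,A]=(A,A)$, we have $\inf_S\psi[M,S]=\min_{|A|\ge r}\frac12|M-A|^2$. The supremum over $M$ is $r^2/2$. On the other hand,
\[
 \psi(F,P)+F\cdot P=\min_{|A|\ge r}\Big(\tfrac12|F+P-A|^2+\tfrac12|A|^2\Big)\ge\tfrac12r^2,
\]
and $\int_\Omega F\cdot P\,dx=0$ on $\calE_0$ if $f$, $g_D$ and $h_N$ vanish.
\end{proof}

The second example shows that completeness cannot be weakened to the requirement that every deformation gradient occurs in the data.

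\begin{example}\label{exincomplete}
Let $n=p=q=2$ and
\[
 \Dl:=\{(F,F+R):R\in\SO(2),\ R\cdot F\ge R'\cdot F\text{ for all }R'\in\SO(2)\}.
\]
This set is coercive and div-curl closed, and it contains a state $(F,P)$ for every $F$. Nevertheless, $\inf J>0$ for a Dirichlet problem with smooth data.
\end{example}

\begin{proof}
Maximality of $R$ implies that $FR^T$ is symmetric and that $R\cdot F\ge|\Id\cdot F|$. This gives moment equilibrium and coercivity.

Let $(F_k,F_k+R_k)\in\Dl$ div-curl converge to a constant $(F,P)$, and choose $R$ with $(F,F+R)\in\Dl$. By maximality,
\[
 |F_k-F|^2\le(F_k+R_k-F-R)\cdot(F_k-F).
\]
The right-hand side tends to zero in distributions by the div-curl lemma \cite{Murat}. Hence $F_k\to F$ in $L^2_{\mathrm{loc}}$, and $\Div R_k\to0$ locally in $W^{-1,2}$. For fields of $2\times2$ rotations, the components of the curl are those of the divergence up to sign and order. The div-curl lemma therefore gives $|R_k|^2\weakto|P-F|^2$, so that $R_k\to P-F$ in $L^2_{\mathrm{loc}}$. As $\Dl$ is a closed set, $(F,P)\in\Dl$.

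Now let $\Gamma_D=\partial\Omega$, $g_D=0$ and $f=-D\beta$, with $0\not\equiv\beta\in C_c^\infty(\Omega;[0,1])$. Then $(0,\beta\Id)\in\calE$. If $(F,F+R)\in\calE\cap\calD$, then \eqref{eqorth} gives
\[
 0=\int_\Omega F\cdot(F+R-\beta\Id)\,dx\ge\int_\Omega|F|^2\,dx.
\]
Thus $F=0$ and $\Div(R-\beta\Id)=0$. Identifying rotations with complex numbers of modulus one, this says that $R-\beta$ is holomorphic. It has modulus one outside $\supp\beta$, so it is a constant $b$. Then $|b+\beta(x)|=1$ for all $x$, which is impossible because $\beta$ takes infinitely many values. Hence there is no strong solution, and $\inf J>0$ by \cite[Theorem~5.5]{CMO20}.
\end{proof}

\appendix
\section{Cut-off and equi-integrability}

We collect two standard approximation results in the form used above.

\begin{lemma}\label{lemcutoff}
Let $U$ be bounded and open, let $y_k\weakto0$ in $\Xpq(U)$ be free, and let $\chi\in C_c^\infty(U)$. Then there are $\zeta_k\in\calT(U)$ with $\zeta_k-\chi y_k\to0$ strongly in $\Xpq(U)$.
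\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\chi$ is supported in an open ball $B\Subset U$. Write $y_k=(Dv_k,\Sigma_k)$ on $B$, with $v_k$ of mean zero. By Rellich's theorem $v_k\to0$ in $L^p(B)$, so that $D(\chi v_k)-\chi Dv_k\to0$ in $L^p$.

The field $\Div(\chi\Sigma_k)=\Sigma_kD\chi$ has mean zero and converges weakly to zero in $L^q(B)$. The divergence has a bounded linear right inverse from the mean-zero functions in $L^q(B)$ to $W_0^{1,q}(B)$, due to Bogovski\u\i, see \cite[Section~III.3]{Galdi}. It yields $\beta_k\weakto0$ in $W_0^{1,q}(B;\Rnn)$ with $\Div\beta_k=\Sigma_kD\chi$, and $\beta_k\to0$ in $L^q$. We extend $(D(\chi v_k),\chi\Sigma_k-\beta_k)$ by zero and mollify it on a sufficiently small scale to obtain $\zeta_k$.
\end{proof}

\begin{lemma}\label{lemdecomposition}
Let $z_k$ div-curl converge to $z$ in $\Xpq(\Omega)$, and let $\dist(z_k,K)\to0$ in measure for some $K\subseteq Z$. Then there are $\zeta_l\in\calT(\Omega)$ such that $\zeta_l\weakto0$ and $z+\zeta_l$ approaches $K$.
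\end{lemma}

\begin{proof}
We use the decomposition lemma of Fonseca and M\"uller \cite[Lemma~2.15]{FM}, in the following form. Let $1<r<\infty$, and let $\mathcal A$ be a homogeneous first-order operator with constant coefficients and constant rank. If $v_k\weakto0$ in $L^r(\Omega)$ and $\mathcal Av_k\to0$ in $W^{-1,r}(\Omega)$, then along a subsequence there are $\tilde v_k$ such that $\mathcal A\tilde v_k=0$, $|\tilde v_k|^r$ is equi-integrable and $\tilde v_k-v_k\to0$ in $L^1$.

We apply this to the two components of $z_k-z$, with $(\mathcal A,r)=(\curl,p)$ and $(\Div,q)$. We obtain free fields $y_k\weakto0$ such that $z+y_k$ approaches $K$. Choose $\chi_l\in C_c^\infty(\Omega;[0,1])$ with $|\{\chi_l\ne1\}|\to0$. By Lemma~\ref{lemcutoff} there are $k_l\ge l$ and $\zeta_l\in\calT(\Omega)$ with $\|\zeta_l-\chi_ly_{k_l}\|_{\Xpq(\Omega)}\le1/l$. By equi-integrability, $(1-\chi_l)y_{k_l}\to0$ strongly. Hence $\zeta_l-y_{k_l}\to0$ strongly, and the assertion follows.
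\end{proof}

\end{document}
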